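# Shape mode criterion for the stability of cubic lattices of winding cosmic walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubic lattices of winding domain walls are constructed, for every spacing $\ell$, as exact solutions of triplet scalar models with potential $V\propto(F(u_1)+F(u_2)+F(u_3))^\beta$ and index $\beta$ slightly above 1. Their stability is decided in the full three dimensional field theory. If the kink of $F$ has no shape mode, there is a $\beta_0>1$, independent of $\ell$, such that for $1<\beta\le\beta_0$ the lattice is stable at all spacings and against perturbations of all wavelengths. This covers Carter's monovac triplet models in that range of $\beta$, all the way from the dense regime with $w=-1/3$ to the dilute regime with $w=-2/3$. If the kink has a shape mode of frequency $\omega<1$, the lattice loses stability to a pairing of parallel walls at $\ell\sim2|\ln(\beta-1)|/(1-\omega)$. This happens although its X type junctions satisfy the tension criterion and its parallel walls repel, so those two conditions are not sufficient for stability.

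## 1. Introduction

Bucher and Spergel [1] proposed that a frozen network of domain walls could behave as an elastic solid whose negative pressure accelerates the expansion of the universe. It is doubtful whether such a network forms naturally [2]. The present article deals with the prior question of whether an interacting field theory admits the required lattice as a stable solution.

Carter [3] argued that models with conserved winding numbers do so, on the basis of two tests. The first is that an X type junction cannot split into two Y type junctions if the compound and simple wall tensions satisfy $T_{\rm II}\ge2T_{\rm I}$. The second is that a stack of parallel walls, which he called a lasagne, resists bunching. He concluded that three orthogonal stacks give a stable cubic lattice in his triplet models of index $\beta>1$.

That argument leaves two gaps. Except in the separable case $\beta=1$, the superposition of three stacks does not solve the field equations. Moreover, neither test takes account of the force between different junctions. This force matters because, as Battye, Chachoua and Moss found [4], a cubic lattice of thin walls has longitudinal modes of zero speed along its axes. The fate of these modes is decided by effects that vanish in the thin wall limit.

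Other work has not, to my knowledge, closed these gaps. Square lattices have been evolved numerically in two dimensions [5], and the critical angle of an individual junction has been calculated and tested [6]. Crystalline solutions of multiwell systems have been obtained by minimisation within a symmetry class [7], which does not control perturbations that break the symmetry. Alikakos, Fusco and Geng [8] recently constructed a single energy minimising planar cross when $\sqrt2<T_{\rm II}/T_{\rm I}<2$.

Here the exact cubic lattice is constructed and its complete second variation is analysed, for $\beta$ near 1. The essential point is uniformity in the spacing. Continuity from $\beta=1$ gives stability only for bounded $\ell$, because the restoring force tends to zero as the lattice is diluted. For any $\beta>1$ the wall tails even change from exponential to power law form.

The outcome turns out to depend on whether the wall carries a bound shape mode. That the slowest decaying tail governs the stability of a widely spaced periodic pattern is known in one dimension from the work of Sandstede and Scheel [9]. In the present case the decisive tail runs along the walls, from one junction to the next. The technical tools are the standard ones of localisation, ground state substitution and Agmon's weighted estimates [10, 11], together with elliptic regularity and comparison principles [12].

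## 2. Lasagne and lattice configurations in triplet models

Consider three phase fields $u_a$ in flat spacetime, with

$$
\mathcal L=-\tfrac12\sum_a\partial^\mu u_a\,\partial_\mu u_a-V,\qquad V=\frac{S^\beta}{\beta},\qquad S=\sum_aF(u_a),\qquad\beta=1+\varepsilon>1 .\tag{1}
$$

The function $F$ is smooth, even and $2\pi$-periodic, with $F(0)=0$, $F''(0)=1$, and $F'>0$ on $(0,\pi)$. After a shift of the phases and a rescaling, the triplet models of [3] are those with $F=1-\cos u$. The potential is of class $C^2$, with Hessian

$$
V_{ab}=S^\varepsilon F''(u_a)\,\delta_{ab}+\varepsilon S^{\varepsilon-1}F'(u_a)F'(u_b).\tag{2}
$$

Let $k(t)$ be the kink of $F$, given by $k'=-\sqrt{2F(k)}$ and $k(0)=\pi$. Let $\omega^2$ be the bottom of the spectrum of $-d^2/dt^2+F''(k)$ on functions odd in $t$. The zero mode $k'$ is the even ground state and the continuum starts at 1, so $0<\omega\le1$. The kink has a *shape mode* precisely when $\omega<1$.

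The lasagne of spacing $\ell=2L$ is the increasing solution of

$$
q''=F(q)^\varepsilon F'(q),\qquad q(0)=0,\qquad q(L)=\pi .
$$

Its walls lie at odd multiples of $L$ and its mid-planes at even multiples. The superposition of three stacks is $u^0_a=q_a=q(x_a)$.

A *cubic lattice* will mean a solution of $\Delta u_a=\partial V/\partial u_a$ with the symmetries of $u^0$. It is obtained by reflection from a solution in the box $B=[0,L]^3$, where $u_a=0$ on $x_a=0$, $u_a=\pi$ on $x_a=L$, and $u_a$ satisfies Neumann conditions on the other faces. Its second variation is

$$
Q(v)=\int\Big(|\nabla v|^2+\sum_{a,b}V_{ab}(u)\,v_av_b\Big).
$$

The lattice is called *stable* if, on every torus made of whole cells, $Q$ is nonnegative and vanishes only on the three translations.

Section 3 constructs a cubic lattice for all $\ell>0$ and all sufficiently small $\varepsilon$. The results to be proved about it are the following.

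**(I)** *If $\omega=1$, there is an $\varepsilon_0(F)>0$ such that for $0<\varepsilon\le\varepsilon_0$ the lattice is stable for every $\ell>0$.*

**(II)** *If $\omega<1$, put*

$$
\ell_*=\frac{2\ln(1/\varepsilon)}{1-\omega}.
$$

*For each $\eta\in(0,\frac12)$ there is an $\varepsilon_0(F,\eta)>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the lattice is stable when $\ell\le(1-\eta)\ell_*$ and has an exponentially growing mode of period $2\ell$ when $(1+\eta)\ell_*\le\ell\le\ell_*/\eta$.*

All these models pass both tests of [3]. Since $S^\beta\ge\sum_aF(u_a)^\beta$, the Schwarz inequality gives

$$
\sqrt{2V}\,|du|\ge\sum_a\sqrt{2F(u_a)^\beta/\beta}\;|du_a| .
$$

Integration along any path between vacua gives $T_{\rm II}\ge2T_{\rm I}$. The stability of a single lasagne against bunching is shown in [3] for every potential.

In what follows $\varepsilon$ is taken sufficiently small. The constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $F$ and on explicitly fixed auxiliary parameters. They do not depend on $\varepsilon$, on $L$ or on the torus.

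## 3. Construction of the exact lattice

Write $p=q'$, $p_a=p(x_a)$, $p_0=p(0)$, and

$$
W=(p_1^2+p_2^2+p_3^2)^{1/2},\qquad\nu=W^{\varepsilon/\beta},\qquad\mu_a=p_a^{\varepsilon/\beta},\qquad\mu_0=p_0^{\varepsilon/\beta}.
$$

The quantity $\nu$ is the local mass scale. The elementary properties of $p$ that will be used are collected in Appendix A.

**Large spacing.** Suppose first that $L\ge L_0$, where $L_0$ is a large constant. Put

$$
\Lambda=1+\ln_+\frac1{\mu_0|x|}\qquad\text{in }B .
$$

By Appendix A, $S(u^0)^\beta\asymp W^2\min(1,\mu_0|x|)^{2\beta}$. It follows from (2) that any field with $|u-u^0|\lesssim\varepsilon|u^0|$ satisfies

$$
|V_{ab}|\lesssim\nu^2,\qquad|V_{ab}-\nu^2F''(q_a)\delta_{ab}|\lesssim\varepsilon\Lambda\nu^2,\qquad|V_{ab}|\lesssim\varepsilon\nu^2\quad(a\ne b).\tag{3}
$$

The linearised operator is thus close to the diagonal operator with components

$$
H_a=-\Delta+\nu^2F''(q_a).
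$$

Appendix B shows that $H_a$ is invertible in weighted maximum norms, provided the weight $\Omega$ satisfies

$$
|\nabla\ln\Omega|\le(b_a-\tau)\nu,\qquad b_a=\begin{cases}\omega,&L-x_a\le R,\\1,&L-x_a>R.\end{cases}\tag{4}
$$

Here $\tau>0$ is fixed and $R$ is a sufficiently large constant depending on $\tau$.

Let $p_{(1)}\ge p_{(2)}$ be the two largest of the $p_a$, and define $q_{(1)},q_{(2)}$ likewise. Take

$$
\Omega=\tilde p_{(1)}^{\,1/\beta-\kappa}\,\tilde p_{(2)}^{\,\kappa},\qquad\tilde p=\min\{p,\,p(L-R)\},\qquad\kappa=\omega/2 .
$$

By (A1), $\tilde p'/\tilde p\le(1+\tau)\nu$. Within distance $R$ of any wall $\tilde p_{(1)}$ is constant, so $|\nabla\ln\Omega|\le(1+\tau)\kappa\nu$ there. Elsewhere

$$
|\nabla\ln\Omega|\le(1+\tau)\big((1-\kappa)^2+\kappa^2\big)^{1/2}\nu .
$$

Thus (4) holds for all $a$ when $\tau$ is small.

The residual of $u^0$ in the field equation is $(F(q_a)^\varepsilon-S^\varepsilon)F'(q_a)$. Its magnitude is at most

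$$
C\varepsilon\nu^2q_a\ln\frac{S}{F(q_a)}\;\lesssim\;\varepsilon\nu^2q_{(1)}^{1/4}q_{(2)}^{3/4}\;\lesssim\;\varepsilon\nu^2\Omega .
$$

For the largest component one uses here $\ln(S/F)\lesssim q_{(2)}^2/q_{(1)}^2$. For the others one uses $\ln(S/F)\lesssim(q_{(1)}/q_a)^{1/4}$.

Seek $\varphi=u-u^0$, with $\varphi_a=0$ on $x_a=0,L$, in the set

$$
|\varphi|+|\nabla\varphi|/\nu\le C_1\varepsilon\Omega .
$$

Every such $\varphi$ obeys $|\varphi|\lesssim\varepsilon|u^0|$. For $|x|\ge1/\mu_0$ this is because $\Omega\lesssim|u^0|$. For smaller $|x|$ it follows by integrating the gradient bound from the origin.

Write the field equation as $H_a\varphi_a=$ residual + remainder. By (3) the remainder has Lipschitz constant $O(\varepsilon\Lambda\nu^2)$. The estimate (B3) therefore makes this a contraction when $C_1$ is large and $\varepsilon$ is small. Its fixed point inherits the permutation symmetry and gives a cubic lattice with

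$$
\nu|u-u^0|+|\nabla(u-u^0)|\lesssim\varepsilon\,p_{(1)}^{1-\kappa}p_{(2)}^{\kappa}\le\varepsilon W .\tag{5}
$$

**Bounded spacing.** For $L\le L_0$, rescale $B$ to the unit cube, on which the slope of $q$ is bounded above and below. The lasagne operators $-\Delta+p_a''/p_a$ have the positive solutions $p_a$. They are therefore uniformly coercive under the Dirichlet conditions at $x_a=0,L$.

The residual is $O(\varepsilon)$. When $|u-u^0|\lesssim\varepsilon|u^0|$, the difference $V_{ab}-\delta_{ab}p_a''/p_a$ is $O(\varepsilon)$ in $L^4$, its singularities being logarithmic. The same contraction now works in $C^1$, and again gives $|\nabla(u-u^0)|\lesssim\varepsilon W$.

## 4. Criterion for stability of the lattice

The translation modes $f_{ab}=\partial_au_b$ satisfy

$$
\Delta f_{ab}=\sum_cV_{bc}f_{ac}.\tag{6}
$$

For $a\ne b$, the function $f_{ab}$ vanishes on the faces $x_a=0,L$ and $x_b=0,L$. In all other cases the boundary conditions are of Neumann type.

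Write a perturbation on a torus as a displacement plus a remainder,

$$
v_b=\sum_a\xi_af_{ab}+r_b .
$$

Integration by parts using (6) gives the exact identity

$$
Q(v)=\int\sum_b\Big|\sum_af_{ab}\nabla\xi_a\Big|^2+\int\sum_{a\ne b}\xi_a\,J_{ab}\cdot\nabla\xi_b+2\int\sum_{a,b}\nabla\xi_a\cdot(f_{ab}\nabla r_b-r_b\nabla f_{ab})+Q(r),\tag{7}
$$

where

$$
J_{ab}=\sum_c\,(f_{bc}\nabla f_{ac}-f_{ac}\nabla f_{bc}).
$$

These currents are divergence free, by (6). The current $J=J_{12}$ is therefore the curl of the vector

$$
A=\Big(0,\ \int_0^{x_1}J^3dx_1,\ \int_0^{x_2}J^1\big|_{x_1=0}\,dx_2-\int_0^{x_1}J^2dx_1\Big).\tag{8}
$$

By the reflection symmetries, each integrand is odd and periodic in its variable of integration. So $A$ is periodic, and

$$
\int\xi_1J_{12}\cdot\nabla\xi_2=\int A\cdot(\nabla\xi_1\times\nabla\xi_2).\tag{9}
$$

The other pairs of indices are treated in the same way.

**Bounded spacing.** Let $L$ be bounded by any fixed constant, and rescale to the unit cube. Then $f_{ab}-p_a\delta_{ab}$ is $O(\varepsilon)$, and by (6) its Laplacian is $O(\varepsilon)$ in $L^4$. It is therefore $O(\varepsilon)$ in $C^1$. Thus the matrix $f$ is invertible, and $J$ and $A$ are $O(\varepsilon)$. Choosing $r=0$ in (7) gives $Q\ge c\int|\nabla\xi|^2$, which is stability. From now on $L$ may be assumed as large as required.

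**Large spacing.** With a small constant $\gamma>0$, to be fixed in Section 5, define

$$
s_a=\ln\frac W{p_a},\qquad\Gamma_a=\big[\cosh(\sqrt\varepsilon\,s_a)\big]^{-\gamma},\qquad m_a=p_a\Gamma_a,\qquad n_a=p_a\Gamma_a^{1/2}.
$$

Put $\sigma_a=\min(\varepsilon s_a,\sqrt\varepsilon)$. Since $|\nabla s_a|\lesssim\nu$ and $|\Delta s_a|\lesssim\nu^2$, we have

$$
|\nabla\ln\Gamma_a|\le C\gamma\sigma_a\nu,\qquad|\Delta\Gamma_a|\le C(\gamma\sigma_a+\varepsilon)\nu^2\,\Gamma_a .\tag{10}
$$

Let $\rho=\min\{L,\,1/(\mu_0\sqrt\varepsilon)\}$. For the walls of family $a$, call $L-x_a\le1$ the *layer*, and call $\max_{b\ne a}x_b\le\rho/2$ the *tube*. Both are extended outside $B$ by reflection.

The criterion is as follows. *The lattice is stable if, for a sufficiently small $\delta\ge\sqrt\varepsilon$,*

$$
|f_{ab}|\le\delta m_a\quad(b\ne a),\qquad-\delta m_a\le f_{aa}\le Cm_a ,\tag{11}
$$

*and*

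$$
\lambda_a:=f_{aa}+2\delta m_a\ge c\,p_a\quad\text{in the layer and in the tube.}\tag{12}
$$

The proof has four steps.

*Step 1: the functions $\lambda_a$.* By (11), $\lambda_a\ge\delta m_a>0$. Put $e_{ab}=f_{ab}-\lambda_a\delta_{ab}$. Interior gradient estimates for (6), on balls of radius $1/\nu$, give

$$
|e_{ab}|+|\nabla e_{ab}|/\nu\lesssim\delta m_a,\qquad\lambda_a+|\nabla\lambda_a|/\nu\lesssim m_a .\tag{13}
$$

Next, we have

$$
V_{aa}-p_a''/p_a=(S^\varepsilon-F(q_a)^\varepsilon)F''(q_a)+O(\varepsilon\nu^2).
$$

This is at least $-C\varepsilon\nu^2$. Indeed $S\ge cF(q_a)$ everywhere, while $S\asymp F(q_a)\asymp1$ wherever $F''(q_a)<0$. Combining this with (3), (6), (10) and (11), we obtain

$$
\Pi_a:=\frac{(-\Delta+V_{aa})\lambda_a}{\lambda_a}\ge-C\sqrt\varepsilon\,\nu^2 .\tag{14}
$$

*Step 2: the choice of displacement.* Assign to the $i$th wall of family $a$ an $H^1$ function $h_{ai}$ of its two tangential coordinates. Let $\xi_a=h_{ai}$ between the two adjacent mid-planes, except within distance $1/\mu_0$ of a mid-plane, where $\xi_a$ is interpolated linearly in $x_a$. These interpolation slabs do not meet the layers, since $p\lesssim1/L$ in the former and $p\ge c$ in the latter.

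Denote by $\langle\cdot\rangle$ the average along a normal line across a layer. We require $\langle r_a/\lambda_a\rangle=0$, which reads

$$
h_{ai}+\Big\langle\sum_b\xi_b\,e_{ba}/\lambda_a\Big\rangle=\langle v_a/\lambda_a\rangle .
$$

By (12), (13) and $\int_0^Lp^2\lesssim1$, the second term is an operator of norm $O(\delta)$ on the $H^1$ wall data. So every $v$ has a unique such decomposition. Define

$$
\zeta_a=\xi_a+\frac{r_a}{\lambda_a},\qquad D=\sum_a\int\lambda_a^2|\nabla\zeta_a|^2,\qquad X=\sum_a\int n_a^2|\nabla\xi_a|^2,\qquad\|r\|^2=\int\big(|\nabla r|^2+\nu^2|r|^2\big).
$$

We claim that

$$
X\lesssim D .\tag{15}
$$

Since $h_{ai}=\langle\zeta_a\rangle$, the layer bound in (12) gives $\sum\int|\nabla h_{ai}|^2\lesssim D$. This controls the tangential derivatives in $X$.

For the normal derivatives, take $a=1$ and let $j$ be the difference between the data on two successive walls. On one cell face, of side $2L$, it contributes to $X$ at most

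$$
C\mu_0p_0^2\int\Gamma_1(0,x_2,x_3)\,j^2\,dx_2\,dx_3 .
$$

By (A3), $s_1(0,x_2,x_3)\ge c\mu_0\max(|x_2|,|x_3|)-C$. Hence the integral of $\Gamma_1$ over the face is $O(\rho^2)$. Let $T$ be the cross section of the tube, of area $\rho^2$. Comparing $j$ with its mean over the face, and using the Poincaré inequality, gives

$$
\int\Gamma_1j^2\lesssim\int_Tj^2+L^2\int|\nabla j|^2 .
$$

The last term is controlled by $D$, because $\mu_0p_0^2L^2\lesssim1$. On each normal line in the tube, the Schwarz inequality, (12) and (A3) give

$$
j^2\lesssim\int p_1^{-2}dx_1\int p_1^2(\partial_1\zeta_1)^2dx_1\lesssim\frac1{\mu_0p_0^2}\int\lambda_1^2(\partial_1\zeta_1)^2dx_1 ,
$$

where the integrals run over the two periods containing the walls concerned. Summation over faces proves (15).

*Step 3: the currents.* Each term of $J_{12}$ contains an off-diagonal factor, so $|J_{12}|\lesssim\delta\nu m_1m_2$.

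In $B$, the function $\nu m_1m_2/p_1^{1/2}$ is nondecreasing in $x_1$, because $|\partial_1\ln\Gamma_a|\le\gamma\sqrt\varepsilon\,p_1'/p_1$. The same holds with the indices 1 and 2 exchanged. Hence (8) and (A3) give

$$
|A|\lesssim\delta\Big(\frac\nu{\mu_1}+\frac\nu{\mu_2}\Big)m_1m_2\lesssim\delta\,n_1n_2 ,
$$

where we used $\nu/\mu_a=e^{\varepsilon s_a/\beta}\lesssim\Gamma_a^{-1/2}$. By (9), the second term of (7) is $O(\delta X)$.

*Step 4: positivity.* By Step 3, (3) and (13), the identity (7) becomes

$$
Q(v)=M+O\big(\delta(X+\|r\|^2)\big),
$$

where

$$
\begin{aligned}M&=\sum_a\int\Big(\lambda_a^2|\nabla\xi_a|^2+2\nabla\xi_a\cdot(\lambda_a\nabla r_a-r_a\nabla\lambda_a)+|\nabla r_a|^2+V_{aa}r_a^2\Big)\\&=D+\sum_a\int\Pi_ar_a^2 .\end{aligned}
$$

The second expression, with (14) and (15), gives

$$
M\ge cX-C\sqrt\varepsilon\,\|r\|^2 .
$$

On almost every normal line, $r_a$ has a zero in each layer. So the first expression, with (B2) and (13), gives

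$$
M\ge c\|r\|^2-CX .
$$

Adding a small fixed multiple of the latter inequality to the former, we conclude that

$$
Q(v)\ge c\,(X+\|r\|^2).\tag{16}
$$

The right side vanishes only when $r=0$ and $\xi$ is constant. This proves the criterion.

## 5. Models without a shape mode

Suppose that $\omega=1$. By symmetry it suffices to verify (11) and (12) for $a=1$. Put

$$
s_*=\tfrac12\ln(1/\varepsilon),\qquad B_*=\{x\in B:\ s_1>s_*\}.
$$

Outside $B_*$ we have $\Gamma_1\ge\frac12$, and (5) gives

$$
|f_{1b}-p_1\delta_{1b}|\lesssim\sqrt\varepsilon\,p_1 .\tag{17}
$$

This settles that region, which includes the layer. Inside $B_*$ we have

$$
\Lambda=1,\qquad q_1^2\lesssim\varepsilon,\qquad p_0^2\lesssim\varepsilon\nu^2,\qquad\sigma_1\ge\varepsilon s_* .
$$

There the local mass exceeds the mass that governs the tail of $p_1$:

$$
\nu^2-\mu_1^2=\nu^2(1-e^{-2\varepsilon s_1/\beta})\ge\tfrac12\sigma_1\nu^2 .\tag{18}
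$$

This margin dominates all errors of order $\varepsilon\nu^2$. What remains is to neutralise the potential wells of the transverse walls, and this is where the absence of a shape mode is used.

Let $g(t)$ be the threshold solution of $g''=(F''(k)-1)g$ that tends to 1 as $t\to+\infty$. Since $k\asymp e^{-t}$, its first two derivatives are $O(e^{-2t})$. By Sturm's oscillation theorem, $\omega=1$ implies $g>0$ for $t>0$. It may have a simple zero at $t=0$, as it does for the sine-Gordon kink.

Writing $g=G(k)$, we have on $(0,\pi)$

$$
2FG''+F'G'=(F''-1)G,\qquad G\ge c(\pi-q),\qquad|G'|\lesssim q,\qquad|G''|+F'\lesssim G .
$$

Set $g_1=1$, and $g_b=G(q_b)$ for $b=2,3$. The first integral of the lasagne equation gives, for $b=2,3$,

$$
\frac{g_b''}{g_b}=F(q_b)^\varepsilon\big(F''(q_b)-1\big)+O\big(\varepsilon F(q_b)^\beta+p_0^2\big).
$$

Moreover

$$
|\nu^2-F(q_b)^\varepsilon|\,|F''(q_b)-1|\lesssim\varepsilon\nu^2(1+|\ln q_b|)\,q_b^2\lesssim\varepsilon\nu^2 .
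$$

Thus in $B_*$, for all three values of $b$,

$$
V_{bb}-g_b''/g_b=\nu^2+O(\varepsilon\nu^2),\qquad p_1''/p_1\le(1+C\varepsilon)\mu_1^2 .
$$

Also, for $b=2,3$, we have $|g_b'\,\partial_bs_1|\le|G'(q_b)|\,p_b'\lesssim\nu^2g_b$. By (10), the terms involving derivatives of $\Gamma_1$ are therefore of relative size at most $C(\gamma\sigma_1+\varepsilon)\nu^2$.

Now fix $\gamma$ small. It follows from (18) that $\Phi_b=m_1g_b$ satisfies

$$
(-\Delta+V_{bb})\Phi_b\ge c\,\varepsilon s_*\,\nu^2\Phi_b\qquad\text{in }B_* .\tag{19}
$$

The weak maximum principle holds for these operators on $B_*$, by the coercivity (B2). For $b=1$ this uses the fact that $B_*$ avoids the face $x_1=L$. The function $\Phi_b$ satisfies Neumann conditions on every face of $B$, except that for $b=2,3$ it may fail to do so on $x_b=L$, where $f_{1b}=0$.

On the interior boundary of $B_*$, (17) gives $|f_{1b}|\lesssim\sqrt\varepsilon\,\Phi_b$ for $b=2,3$. Close to $x_b=L$ one uses here the gradient estimate $|\nabla f_{1b}|\lesssim\varepsilon$, which follows from (5) and (6). Finally, (2) gives $|V_{bc}|\lesssim\varepsilon\nu^2g_b$ for $c\ne b$.

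Let $N_1$ be the supremum over $B_*$ of $|f_{11}|/\Phi_1$. Let $N_\perp$ be that of $|f_{1b}|/\Phi_b$ for $b=2,3$. Both are finite. Comparison of (6) with (19) yields

$$
N_1\le C+\frac C{s_*}N_\perp,\qquad N_\perp\le C\sqrt\varepsilon+\frac C{s_*}(N_1+N_\perp).
$$

Hence $N_1\le C$ and $N_\perp\le C/s_*$. Since $f_{11}>0$ on the interior boundary, the same comparison gives $f_{11}\ge-CN_\perp m_1/s_*$. This proves (11) with

$$
\delta=\frac C{\ln(1/\varepsilon)},
$$

uniformly in $L$. By (19), $\lambda_1$ is then a positive supersolution of $-\Delta+V_{11}$ in $B_*$.

It remains to bound $\lambda_1$ below in the tube. On $B_*\cap[0,\rho]^3$, (A4) gives $V_{11}\le\mu_0^2(1+C\sqrt\varepsilon)$. So there is a subsolution

$$
\phi=c\,p_0\cosh(Kx_1)\cos(\theta x_2)\cos(\theta x_3),\qquad\theta=\tfrac\pi2\mu_0\sqrt\varepsilon,\qquad K=\mu_0(1+C'\sqrt\varepsilon),
$$

with $C'$ large. By (A4), $p_0\cosh(Kx_1)\asymp p_1$ for $x_1\le\rho$. For small $c$ we therefore have $\phi\le p_1/2\le\lambda_1$ on the interior boundary of $B_*$.

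The face $x_1=\rho$ of the cube lies outside $B_*$. On the faces $x_2=\rho$ and $x_3=\rho$, either $\phi$ vanishes, or $\rho=L$ and its outward derivative is negative. On the faces through the origin both $\phi$ and $\lambda_1$ satisfy Neumann conditions. Thus $\lambda_1\ge\phi$ on $B_*\cap[0,\rho]^3$.

All points of the tube with $x_1>\rho$ lie outside $B_*$, so (12) follows. Statement (I) is proved.

## 6. Models with a shape mode

Now let $\omega<1$ and $\ell\le\ell_*/\eta$. Put $d=L-x_1$ and $\tau=\eta^2\omega(1-\omega)/4$, so that

$$
e^{2\tau L}\le\varepsilon^{-\eta/2}.
$$

In this range Appendix A gives $\nu=1+O(\varepsilon L)$, $p_1\asymp e^{-d}$ and $\Gamma_a\ge\frac12$.

**Stability below the threshold.** The vector $E_b=f_{1b}-p_1\delta_{1b}$ satisfies

$$
\Delta E_b-\sum_cV_{bc}E_c=(V_{b1}-\delta_{b1}p_1''/p_1)\,p_1=O\big(\varepsilon L(1+\ln_+x_1^{-1})\,e^{-d}\big).
$$

Apply (B3) with the weight $e^{-(\omega-\tau)d}$, and absorb the terms $O(\varepsilon\Lambda)|E|$ arising from (3). The component $E_1$ must first be multiplied by a cutoff that vanishes at $d=0$ and equals 1 for $d\ge1$. The resulting commutator is $O(\varepsilon L)$, by (5) and the gradient estimate. We obtain

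$$
|E|+|\nabla E|\lesssim\varepsilon L\,e^{-(\omega-\tau)d}.\tag{20}
$$

If $\ell\le(1-\eta)\ell_*$, this gives $|E|/p_1\lesssim L\varepsilon^{\eta/2}$. Then (11) and (12) hold with $\delta=\varepsilon^{\eta/4}$, and the lattice is stable.

**Instability above the threshold.** Suppose that $\ell\ge(1+\eta)\ell_*$. In equation (6) for $f_{11}$, the off-diagonal source is $O(\varepsilon^2Le^{-(\omega-\tau)d})$. Use the same cutoff, and apply (B3) with the weight

$$
e^{-(1-\tau)(d-R)_+}+\varepsilon^2Le^{-(\omega-\tau)d}.
$$

For $0\le x_1\le1$ this gives

$$
|f_{11}|+|\nabla f_{11}|\lesssim Y:=e^{-(1-\tau)L}+\varepsilon^2Le^{-(\omega-\tau)L}.\tag{21}
$$

The next step shows that the shape mode excited by the junctions is much larger than this at the mid-plane.

Let $\psi>0$ be the normalised ground state of $-d^2/dx^2+F''(q)$ on $[0,L]$ with Dirichlet conditions, and let $\omega_L^2$ be its eigenvalue. As $\varepsilon\to0$ we have $L\to\infty$. Then (B1), together with the truncated shape mode as trial function, shows that $\omega_L\to\omega$. Since $\omega^2$ is a simple isolated eigenvalue, $\psi(L-t)$ converges to the shape mode.

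The function

$$
Z=\psi(x_2)\sinh(\omega_Ld)
$$

is annihilated by $-\Delta+F''(q_2)$. Apply Green's formula on $B$ to $Z$ and $f_{12}$. Only the face $x_1=0$ contributes. With

$$
I=\int_{x_1=0}\psi(x_2)\,\partial_1f_{12}\;dx_2\,dx_3 ,
$$

we find

$$
\begin{aligned}I\sinh(\omega_LL)&=-\int_BZ\Big(V_{21}f_{11}+V_{23}f_{13}+\big(V_{22}-F''(q_2)\big)f_{12}\Big)\\&=-\int_BZ\,V_{21}(u^0)\,p_1+O\big(\varepsilon^2L^5e^{2\tau L}\big).\end{aligned}
$$

The error bound uses (3) and (20). It also uses $V_{21}(u)-V_{21}(u^0)=O(\varepsilon^2)$, which follows from (2) and $|u-u^0|\lesssim\varepsilon|u^0|$.

By (2), the remaining integrand is nonnegative throughout $B$. It is at least $c\varepsilon$ on the cube $1\le L-x_a\le2$. Hence $|I|\ge c\,\varepsilon e^{-(\omega+\tau)L}$, and

$$
\frac Y{|I|}\lesssim\varepsilon^{-\eta/2}(\varepsilon^\eta+\varepsilon L).\tag{22}
$$

Take a smooth function $\chi(x_1)$, supported in $[0,1]$, with $\chi(0)=1$. For a real number $t$, define

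$$
v_b=f_{1b}+z_b,\qquad z=\chi(x_1)\,\big(-f_{11},\ t\,\psi(x_2),\ 0\big).
$$

Then $v_b=0$ on $x_b=0,L$ for $b=2,3$. Also $v_1=0$ on $x_1=0$, and $v_2=v_3=0$ on $x_1=L$.

Extend $v$ by the reflection symmetries of the lattice, with an additional overall change of sign at each reflection in a wall of family 1. The extension is continuous and changes sign under $x_1\to x_1+\ell$. It moves successive walls in opposite directions.

On $B$ the translation mode has zero energy. By Green's formula, its pairing with $z$ in the form $Q$ is $-tI$. With (21) this gives

$$
Q_B(v)\le-2tI+CLt^2+CL^2Y^2 .
$$

For $t=I/(CL)$ the right side equals $-I^2/(CL)+CL^2Y^2$. This is negative by (22), since $L\lesssim\ln(1/\varepsilon)$.

The linearised operator therefore has a negative eigenvalue at Bloch vector $(\pi/\ell,0,0)$. The corresponding solution of the linearised wave equation grows exponentially. This completes the proof of (II).

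## 7. Sine-Gordon and double sine-Gordon cases

Both alternatives occur in the family

$$
F=2z(1-\alpha z),\qquad z=\sin^2(u/2),\qquad\alpha<\tfrac12 ,
$$

in which $\alpha=0$ gives the models of [3].

The kink operator factorises as $\mathcal A^\dagger\mathcal A$, with $\mathcal A=d/dt-k''/k'$. Its nonzero spectrum is that of $\mathcal A\mathcal A^\dagger$, which has no zero mode and has the potential

$$
\frac{F'^2}{F}-F''=1-\frac{2\alpha(1-\alpha)z^2}{1-\alpha z}.
$$

For $\alpha\le0$ this potential is at least 1, so there is no shape mode. For $\alpha>0$ it is an attractive well, which in one dimension always has a bound state. The birth of this mode from the sine-Gordon threshold is well known [13].

Carter's models thus fall under (I), but they lie exactly on its boundary. For every $\alpha>0$, however small, the lattice becomes unstable during dilution when $\beta$ is sufficiently close to 1.

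## 8. Macroscopic behaviour

In the stable cases, the estimate (16) also controls the propagation speeds. The decomposition of $v$ is linear and commutes with lattice translations. A Bloch wave with commensurate wave vector $\mathbf k$ in the Brillouin zone therefore has a displacement $\xi$ with the same wave vector, so that $\int|\nabla\xi|^2\ge|\mathbf k|^2\int|\xi|^2$. Its frequency consequently obeys

$$
\varpi^2\ge c_\ell\,|\mathbf k|^2,\qquad c_\ell>0 ,
$$

where $c_\ell$ depends on the model and the spacing. By continuity this holds for all $\mathbf k$. The same argument applies at bounded spacing. The axial modes that are marginal in the thin wall treatment [4] thus acquire strictly positive speeds.

The stability is also nonlinear on each torus. Since $V_{ab}$ is bounded and uniformly continuous, the wave equation is globally well posed in $H^1\times L^2$, and the static energy is of class $C^2$ on $H^1$. The form $Q$ is coercive transversally to the translations. The lattice is therefore a strict local energy minimum modulo translations. By conservation of energy, initial data close to it remain close to one of its translates for all time.

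Finally, let $\mathcal K$ and $\mathcal V$ be the mean gradient and potential energy densities. By cubic symmetry the mean stress is isotropic, with pressure $-\mathcal K/3-\mathcal V$. The ratio of pressure to density is thus

$$
w=-\frac13-\frac23\,\frac{\mathcal V}{\mathcal K+\mathcal V}.
$$

As $\ell\to0$, the winding forces $\mathcal K\to\infty$, so $w\to-1/3$.

For large $\ell$, (5) shows that $\mathcal K$ and $\mathcal V$ differ from their values for three independent stacks by at most a constant times the mean of $p_{(1)}p_{(2)}^\kappa$. That mean is $O(\ell^{-1-\kappa})$, by Jensen's inequality. For independent stacks, $\mathcal K-\mathcal V=\frac32p_0^2=O(\ell^{-2})$ and $\mathcal K\asymp1/\ell$. Hence

$$
w=-\tfrac23+O(\ell^{-\omega/2}).
$$

## 9. Conclusions

For a given function $F$, and all $\beta>1$ sufficiently close to 1, the exact cubic lattice is stable at every spacing if and only if the kink of $F$ has no shape mode. Carter's triplet models satisfy this condition. They therefore provide interacting field theories with stable lattice solutions of isotropic mean stress over the whole passage from $w=-1/3$ to $w=-2/3$.

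When there is a shape mode, the junctions attract one another through it. This attraction overcomes the repulsion of the walls at a spacing asymptotic to $2|\ln(\beta-1)|/(1-\omega)$. The tension criterion and the lasagne bunching criterion do not detect the effect.

These results have definite limits. The constant $\varepsilon_0$ has not been evaluated, and nothing is proved here about the quartic case $\beta=2$. In case (II), spacings with $\ell/\ell_*$ unbounded as $\varepsilon\to0$ are not treated. The analysis is for flat spacetime, so it does not compare growth rates with the Hubble rate. It also leaves open the question of how a coherently wound lattice might form.

## Appendix A: Properties of the lasagne profile

The first integral of the lasagne equation is

$$
p^2=2F(q)^\beta/\beta+p_0^2 .
$$

The condition $\int_0^\pi dq/p=L$ determines $p_0>0$ uniquely. On $[0,L]$ the function $p$ is increasing, so $p_0L\le\pi$. With $\mu=p^{\varepsilon/\beta}$, the equation $p'=F^\varepsilon F'$ becomes

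$$
\frac{p'}p=(1+O(\varepsilon))\,\mu\,\frac{F'}{\sqrt{2F}}\Big(1-\frac{p_0^2}{p^2}\Big)^{(1+2\varepsilon)/(2\beta)},\qquad\frac{F'}{\sqrt{2F}}=1+O(q^2).\tag{A1}
$$

Also $p''/p=F^\varepsilon(F''+\varepsilon F'^2/F)$.

For large $L$ we have $p\lesssim1$, and $p\asymp1$ within bounded distance of the wall. Since $F\asymp q^2$, it follows that

$$
p\asymp q^\beta+p_0,\qquad\mu q\lesssim p,\qquad p'\lesssim\mu p,\qquad|p''|\lesssim\mu^2p,\qquad|(1/\mu)'|\lesssim\varepsilon,\qquad|\nabla\nu|\lesssim\varepsilon\nu^2 .\tag{A2}
$$

On $[0,1/\mu_0]$ these bounds give $p\asymp p_0$ and $q\asymp p_0x$. At the end of this interval $q^\beta\asymp p_0$, so $q^\beta\asymp p$ beyond it. Then (A1) gives $p'\ge c\mu p$ on $[1/\mu_0,L-1]$. Integration yields

$$
p\ge c\,p_0e^{c\mu_0x},\qquad\int_0^Lp^{-2}\,dx\lesssim\frac1{\mu_0p_0^2},\qquad\int_0^xp^{1/2}\,dx\lesssim\frac{p^{1/2}}\mu .\tag{A3}
$$

For the last of these, note that $(p^{1/2}/\mu)'\ge c\,p^{1/2}$ on $[1/\mu_0,L-1]$, and that $p$ is comparable to a constant on each of the two end intervals.

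For $0\le x\le\rho$ we have the sharper estimates

$$
\mu=\mu_0(1+O(\sqrt\varepsilon)),\qquad p\asymp p_0e^{\mu_0x}.\tag{A4}
$$

The first follows from the bound on $(1/\mu)'$. The second follows by integrating (A1). The correction terms contribute only $O(1)$ to $\ln p$, because $\int\mu q^2dx\lesssim\int qp\,dx\lesssim1$ and, by (A3), $\int_0^\rho\mu p_0^2p^{-2}dx\lesssim1$.

In particular, if $L\lesssim\ln(1/\varepsilon)$, then $p_0\ge ce^{-CL}$. In that case $\mu=1+O(\varepsilon L)$, $\rho=L$, and $p\asymp e^{-(L-x)}$.

## Appendix B: Estimates for the linearised operator

As $L\to\infty$ and $\varepsilon\to0$, we have $\nu\to1$ and $q(L-t)\to k(t)$, uniformly within any fixed distance $R$ of a wall. For large $R$, $F''(q)$ is arbitrarily close to 1 beyond distance $R/2$.

Use a quadratic partition of unity in $x_a$ that varies only between the distances $R/2$ and $R$. The localisation error is $O(R^{-2})$, and it is supported where $\nu$ is close to 1. On the near part, use the spectral bound for the kink operator.

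It follows that, given $\tau>0$, we can choose first $R$, and then $L_0$ and $\varepsilon_0$, so that every $\phi$ on $B$ vanishing at $x_a=L$ satisfies

$$
\int\big(|\nabla\phi|^2+\nu^2F''(q_a)\phi^2\big)\ge\int(b_a-\tau/4)^2\nu^2\phi^2 ,\tag{B1}
$$

with $b_a$ as in (4).

Next consider a function on the line with a zero in $|t|\le1$. Write it as a multiple of $k'$ plus an orthogonal part. Since $k'$ never vanishes, the coefficient of $k'$ is bounded by the $H^1$ norm of the orthogonal part. The spectral gap therefore makes the kink form uniformly coercive on such functions.

The same localisation now gives

$$
\int\big(|\nabla\phi|^2+V_{aa}\phi^2\big)\ge c\int\big(|\nabla\phi|^2+\nu^2\phi^2\big).\tag{B2}
$$

This holds on a torus whenever $\phi$ has a zero in each layer of family $a$ on almost every normal line. It also holds on $B$ whenever $\phi=0$ at $x_a=L$. The replacement of $\nu^2F''(q_a)$ by $V_{aa}$ costs only $O(\varepsilon)$ times the integral on the right. This follows from (3) and the Hölder and Sobolev inequalities on balls of radius $1/\nu$.

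Finally, let $\phi$ vanish on $x_a=L$ and satisfy a homogeneous Dirichlet or Neumann condition on each other face of $B$. Let $\Omega$ be a positive Lipschitz weight satisfying (4). Let $\Theta\ge0$ have uniformly bounded $L^4$ averages over balls of radius $1/\nu$, as $\Lambda$ does. Then

$$
|H_a\phi|\le\Theta\,\nu^2\Omega\qquad\Longrightarrow\qquad|\phi|+|\nabla\phi|/\nu\lesssim\Omega .\tag{B3}
$$

To prove this, fix $y\in B$. Let $d_y$ be the distance from $y$ in the metric $\nu^2dx^2$, and put $e^{-\Psi}=e^{-\tau d_y/4}/\Omega$. Then $|\nabla\Psi|\le(b_a-3\tau/4)\nu$. Agmon's identity, with (B1) applied to $\hat\phi=e^{-\Psi}\phi$, gives

$$
\int e^{-2\Psi}\phi\,H_a\phi=\int\Big(|\nabla\hat\phi|^2+\big(\nu^2F''(q_a)-|\nabla\Psi|^2\big)\hat\phi^2\Big)\ge c\int\nu^2\hat\phi^2 .
$$

By the Schwarz inequality,

$$
\int\nu^2\hat\phi^2\lesssim\int\Theta^2\nu^2e^{-\tau d_y/2}\lesssim\frac1{\nu(y)} .
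$$

For the last step, (A2) shows that $\nu/\nu(y)$ lies between $e^{-C\varepsilon d_y}$ and $e^{C\varepsilon d_y}$. The set $d_y\le t$ is therefore contained in a Euclidean ball of radius $te^{C\varepsilon t}/\nu(y)$, and the integral converges uniformly when $\varepsilon\ll\tau$.

Thus the root mean square of $\phi$ on the ball of radius $1/\nu(y)$ about $y$ is $O(\Omega(y))$. After reflection in the faces, the interior $W^{2,4}$ estimate on this ball and the embedding $W^{2,4}\subset C^1$ give (B3).
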